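\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\tp}{^{\mathrm{t}}}
\newcommand{\one}{\mathbf{1}}

\title{A Block-by-Block Computation of the First Cohomology\\ of All Unitary Easy Quantum Group Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of Mang's description of the first cohomology with trivial coefficients of the discrete duals of the unitary easy quantum groups. After a scalar matrix has been split off, the cocycle equations of a partition decouple into those of its individual blocks, which can be solved by inspection.
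\end{abstract}

\section{Introduction}

\subsection{Background and context}

Easy quantum groups were introduced by Banica and Speicher in \cite{BS}. In \cite{TW17,TW18}, Tarrago and Weber developed their unitary version, which is governed by categories of two-colored partitions. In \cite{Mang}, Mang determined the first cohomology with trivial coefficients of the discrete dual of every unitary easy quantum group. Special cases had been treated before, for instance in \cite{BFG,DFKS}.

The cohomology is the solution space of a system of linear equations for an $(n\times n)$-matrix $v$, with one equation for each partition and each labeling of its points. The proof in \cite{Mang} sorts the labeled partitions into four types and extracts three conditions for each partition. One of these couples all the blocks of the partition. It is solved separately for twelve kinds of categories, using results from \cite{TW18} on which small partitions a category must contain.

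There is also a geometric way to view the problem. The $1$-cocycles form the complexified Lie algebra of the maximal classical subgroup (see \cite[Appendix~A]{Durdevic} and, for $U_n^+$, \cite[Section~3]{FFS}). One could thus start from the list of unitary easy groups in \cite{TW17,TW18}, but that moves the work into their classification.

The present article needs neither the twelve cases nor any classification. Its key step is to write $v=w+\lambda I$ in such a way that the \emph{sum of all entries} of $w$ is zero. Summing coordinates then splits the equations of any partition into one equation for $\lambda$ and, for each block, one tensor equation for $w$ (Lemma~\ref{lem:separation}). As a result, each of the four properties in the theorem below controls exactly one linear condition, independently of the other three (Proposition~\ref{prop:four}).

Several ingredients are not new. The passage from relations to linear equations (Lemma~\ref{lem:linear}) is standard and is also the starting point of \cite[Sections~6.1--6.3]{Mang}; compare \cite{DFKS,KR}. The off-diagonal conditions of Lemma~\ref{lem:block} appear in \cite[Section~6.4]{Mang}. The statements of Lemmas~\ref{lem:impossible} and~\ref{lem:dimensions} are in \cite{Mang} too, and the idea of using a singleton to cut a point off a block comes from \cite[Lemma~1.3]{TW18}. Behind Lemma~\ref{lem:separation} stands the familiar principle of separation of variables. All of these statements are proved below.

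\subsection{Main result}

A matrix is called \emph{small} if all its row sums and column sums vanish. A set of points of a two-colored partition is called \emph{neutral} if exactly half of them are white lower or black upper points.

\begin{MainTheorem}[Mang \cite{Mang}]
Let $n\geq 1$, let $\cat$ be any category of two-colored partitions, and let $G$ be the unitary easy quantum group of $(\cat,n)$, with fundamental representation $u$. Consider the following properties, in which all partitions of $\cat$ are taken into account:
\begin{itemize}\itemsep=0pt
\item[$(1)$] No block has more than two points.
\item[$(2)$] No block has fewer than two points.
\item[$(3)$] Every block with at least two points is neutral.
\item[$(4)$] For every partition, the set of all its points is neutral.
\end{itemize}
Then $\eta\mapsto(\eta(u_{j,i}))_{j,i=1}^n$ is a linear isomorphism from $H^1(\widehat G)$ onto the space of all $v\in M_n(\C)$ described in the following table, and $\cat$ belongs to one of its rows.
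\begin{center}\upshape\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Properties of $\cat$ & Condition on $v$ & $\dim H^1(\widehat G)$\\ \hline
$1\wedge2\wedge3$ & none & $n^2$\\
$1\wedge\neg2\wedge3\wedge4$ & $\exists\lambda\in\C\colon v-\lambda I$ small & $(n-1)^2+1$\\
$1\wedge\neg2\wedge3\wedge\neg4$ & $v$ small & $(n-1)^2$\\
$1\wedge2\wedge\neg3\wedge4$ & $\exists\lambda\in\C\colon v-\lambda I$ skew-symmetric & $\frac12n(n-1)+1$\\
$1\wedge2\wedge\neg3\wedge\neg4$ & $v$ skew-symmetric & $\frac12n(n-1)$\\
$1\wedge\neg2\wedge\neg3\wedge4$ & $\exists\lambda\in\C\colon v-\lambda I$ skew-symmetric and small & $\frac12(n-1)(n-2)+1$\\
$1\wedge\neg2\wedge\neg3\wedge\neg4$ & $v$ skew-symmetric and small & $\frac12(n-1)(n-2)$\\
$\neg1\wedge2\wedge3\wedge4$ & $v$ diagonal & $n$\\
$\neg1\wedge\neg3\wedge4$ & $\exists\lambda\in\C\colon v=\lambda I$ & $1$\\
$\neg1\wedge\neg3\wedge\neg4$ & $v=0$ & $0$
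\end{tabular}
\end{center}
\end{MainTheorem}

\subsection{Structure of the article}

\begin{itemize}\itemsep=0pt
\item Section~\ref{sec:definitions} gives the definitions and shows that the table is exhaustive.
\item Section~\ref{sec:dimensions} computes the two dimensions which are not evident.
\item Section~\ref{sec:main} derives the cocycle equations, separates them into blocks and solves them.
\end{itemize}

\subsection{Notation}

Throughout, $n\geq1$ is fixed and $[n]:=\{1,\dots,n\}$. The space $V:=\C^n$ has the standard basis $e_1,\dots,e_n$, and $\one:=\sum_s e_s$. For any finite set $X$, the tensor power $V^{\otimes X}$ has the basis $\bigotimes_{x\in X}e_{f(x)}$, indexed by the maps $f\colon X\to[n]$. The coordinates of a tensor $\xi$ are written $\xi(f)$. Tensor factors are indexed by sets, so their order plays no role.

The sum of all coordinates of a tensor $\xi$ is denoted by $S(\xi)$, and the sum of all entries of a matrix $v$ by $S(v)$. Note that $S(\xi\otimes\xi')=S(\xi)S(\xi')$. Lastly, let
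\[
v^{(1)}:=v\qquad\text{and}\qquad v^{(-1)}:=-v\tp .
\]

\section{Partitions, easy quantum groups and their cohomology}
\label{sec:definitions}

\subsection{Categories of two-colored partitions}

The following notions are those of \cite{TW18}.

\begin{Definition}
\begin{itemize}\itemsep=0pt
\item[(a)] A \emph{two-colored partition} $p$ is a partition into non-empty \emph{blocks} of a finite set $X$ of \emph{points}, which are arranged in an upper and a lower row and are each colored white ($\circ$) or black ($\bullet$).
\item[(b)] The \emph{sign} $\sigma(x)$ of a point is $1$ if $x$ is white and lower or black and upper, and $-1$ otherwise. For $Y\subseteq X$ let $\sigma(Y):=\sum_{x\in Y}\sigma(x)$. Thus, $Y$ is neutral if and only if $\sigma(Y)=0$.
\item[(c)] The \emph{adjoint} $p^*$ is obtained by exchanging the two rows, which reverses all signs. The \emph{tensor product} $p\otimes q$ is obtained by juxtaposition. If the lower row of $p$ is colored like the upper row of $q$, the \emph{composition} $qp$ is obtained by identifying these two rows, merging blocks which meet, and deleting the identified points and any blocks left empty.
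\item[(d)] Let $\mathrm{id}_c$ be the one-block partition with one upper and one lower point, both of color $c$. Let $\sqcap_{\bar cc}$ be the one-block partition with just two lower points, of opposite colors $\bar c$ and $c$. A \emph{category} is a set of two-colored partitions which contains $\mathrm{id}_c$ and $\sqcap_{\bar cc}$ for both colors $c$ and is closed under the operations in (c).
\end{itemize}
\end{Definition}

The table omits precisely the combinations $2\wedge3\wedge\neg4$ and $\neg1\wedge\neg2\wedge3$. Neither is possible.

\begin{Lemma}\label{lem:impossible}
Let $\cat$ be any category with property $(3)$.
\begin{itemize}\itemsep=0pt
\item[\upshape(a)] If $\cat$ has property $(2)$, then it has property $(4)$.
\item[\upshape(b)] $\cat$ has at least one of the properties $(1)$ and $(2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) All blocks are neutral, and so are their unions.

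(b) If $p\in\cat$ has the upper colors $c_1,\dots,c_k$, then $\cat$ also contains
\[
(\mathrm{id}_{\bar c_1}\otimes p)({\sqcap_{\bar c_1c_1}}\otimes\mathrm{id}_{c_2}\otimes\dots\otimes\mathrm{id}_{c_k}).
\]
This is $p$ with its leftmost upper point moved to the left end of the lower row and given the opposite color. The same can be done on the right and, by taking adjoints, in the upward direction. These \emph{rotations} (cf.\ \cite[Lemma~1.1]{TW18}) change neither blocks nor signs.

Suppose that $p\in\cat$ has a block $B$ with $|B|\geq3$ and that $q\in\cat$ has a block $\{y\}$. Pick $x\in B$. Replacing $q$ by $q^*$ if necessary, we can assume $\sigma(y)=-\sigma(x)$. Rotate until $x$ is the only lower point of $p$ and $y$ the only upper point of $q$. Then $x$ and $y$ have the same color, and $B\setminus\{x\}$ is a block of $qp\in\cat$. By (3), both $B$ and $B\setminus\{x\}$ are neutral, which contradicts $\sigma(x)\neq0$.
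\end{proof}

\subsection{The quantum groups and their first cohomology}

For any two-colored partition $p$ with set of points $X$ and any block $B\in p$, let
\[
\xi_B:=\sum_{s=1}^n e_s^{\otimes B}\in V^{\otimes B}\qquad\text{and}\qquad \xi_p:=\bigotimes_{B\in p}\xi_B\in V^{\otimes X}.
\]
So $\xi_p(f)$ is $1$ if $f$ is constant on each block, and $0$ otherwise. Let $c_1,\dots,c_k$ be the upper and $d_1,\dots,d_\ell$ the lower colors of $p$. Write any $f\colon X\to[n]$ as the pair $(g,j)\in[n]^k\times[n]^\ell$ of its upper and lower values. In the free unital algebra $F$ on the $2n^2$ symbols $u^\circ_{a,b}$ and $u^\bullet_{a,b}$, put
\begin{equation}\label{eq:relation}
r_{p,f}:=\sum_{i\in[n]^\ell}\xi_p(g,i)\,u^{d_1}_{j_1,i_1}\cdots u^{d_\ell}_{j_\ell,i_\ell}-\sum_{h\in[n]^k}\xi_p(h,j)\,u^{c_1}_{h_1,g_1}\cdots u^{c_k}_{h_k,g_k}.
\end{equation}
The character $\epsilon$ of $F$ with $\epsilon(u^c_{a,b})=\delta_{a,b}$ satisfies $\epsilon(r_{p,f})=\xi_p(f)-\xi_p(f)=0$.

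\begin{Definition}[see \cite{Mang,TW17}]
For any category $\cat$, the Hopf $*$-algebra $\C[\widehat G]$ of the \emph{unitary easy quantum group} $G$ of $(\cat,n)$ is the quotient of $F$ by the ideal generated by all $r_{p,f}$ with $p\in\cat$. Its counit is induced by $\epsilon$, and its fundamental representation is $u=u^\circ$.
\end{Definition}

The rest of the Hopf $*$-algebra structure will not be needed. By definition, $H^1(\widehat G)$ is the first Hochschild cohomology of $\C[\widehat G]$ with coefficients in $\C$, both actions being given by $\epsilon$. All $1$-coboundaries $a\mapsto\epsilon(a)\lambda-\lambda\epsilon(a)$ are zero. Hence, $H^1(\widehat G)$ is the space of \emph{$1$-cocycles}, the linear functionals $\eta$ with
\[
\eta(ab)=\epsilon(a)\eta(b)+\eta(a)\epsilon(b)\qquad\text{for all }a,b.
\]

\section{Spaces of small matrices and their dimensions}
\label{sec:dimensions}

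\begin{Lemma}\label{lem:dimensions}
In $M_n(\C)$, the small matrices form a subspace of dimension $(n-1)^2$, and the small skew-symmetric matrices one of dimension $\frac12(n-1)(n-2)$.
\end{Lemma}

\begin{proof}
Choose a real orthogonal matrix $Q$ with first column $\one/\sqrt n$. A matrix $w$ is small if and only if $w\one=w\tp\one=0$, that is, if and only if the first row and column of $Q\tp wQ$ vanish. It is skew-symmetric if and only if $Q\tp wQ$ is. So the two spaces are isomorphic to those of all, respectively all skew-symmetric, matrices of size $n-1$.
\end{proof}

\section{Computation of the first cohomology}
\label{sec:main}

Fix any category $\cat$ and let $G$ be the unitary easy quantum group of $(\cat,n)$.

\subsection{From relations to tensor equations}

\begin{Notation}
For any $v\in M_n(\C)$ and any set $Y$ of points of a two-colored partition, let $D_v$ be the following operator on $V^{\otimes Y}$: the sum, over all $x\in Y$, of the matrix $v^{(\sigma(x))}$ acting on the factor $x$.
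\end{Notation}

\begin{Lemma}\label{lem:linear}
The map $\eta\mapsto(\eta(u_{j,i}))_{j,i}$ is a linear isomorphism from $H^1(\widehat G)$ onto
\[
L:=\{v\in M_n(\C)\mid D_v\xi_p=0\text{ for all }p\in\cat\}.
\]
\end{Lemma}

\begin{proof}
Any choice of values on the generators of $F$ extends uniquely to a $1$-cocycle of $F$, by the Leibniz rule $\eta(a_1\cdots a_m)=\sum_{i}\eta(a_i)\prod_{j\neq i}\epsilon(a_j)$. Because $\epsilon(r_{p,f})=0$, we have $\eta(a\,r_{p,f}\,b)=\epsilon(a)\eta(r_{p,f})\epsilon(b)$. Hence, $\eta$ descends to $\C[\widehat G]$ if and only if it vanishes on all $r_{p,f}$ with $p\in\cat$.

Let $v:=\eta(u^\circ)$, applied entrywise. The relations of $\sqcap_{\circ\bullet}$ are $\sum_s u^\circ_{a,s}u^\bullet_{b,s}-\delta_{a,b}$, and $\eta$ vanishes on them if and only if $\eta(u^\bullet)=-v\tp$. So for each $v$ there is just one candidate $\eta$.

Apply this $\eta$ to \eqref{eq:relation} and collect the terms in which $\eta$ falls on the generator belonging to a given point $x$, of color $c$. The counit on the other generators forces their summation indices to agree with $f$. If $s$ is the remaining index and $f_{x\mapsto s}$ denotes $f$ with its value at $x$ changed to $s$, what is left is $\xi_p(f_{x\mapsto s})$ times
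\[
\eta\bigl(u^c_{f(x),s}\bigr)\ \text{ if $x$ is lower},\qquad -\eta\bigl(u^c_{s,f(x)}\bigr)\ \text{ if $x$ is upper}.
\]
For either row and either color, this number is $v^{(\sigma(x))}_{f(x),s}$. Therefore,
\[
\eta(r_{p,f})=\sum_{x\in X}\sum_{s=1}^n v^{(\sigma(x))}_{f(x),s}\,\xi_p(f_{x\mapsto s})=(D_v\xi_p)(f).\qedhere
\]
\end{proof}

\subsection{Separating the blocks}

For any block $B$, let $e_{x,t,s}\in V^{\otimes B}$ be the basis tensor with $e_t$ at the point $x$ and $e_s$ at all other points. By definition, for any matrix $w$,
\begin{equation}\label{eq:block}
D_w\xi_B=\sum_{x\in B}\sum_{s,t=1}^n w^{(\sigma(x))}_{t,s}\,e_{x,t,s}.
\end{equation}
In particular, $S(D_w\xi_B)=\sigma(B)S(w)$, whatever the size of $B$. This is the reason for the normalization in the next lemma.

\begin{Lemma}\label{lem:separation}
Let $v=w+\lambda I$ with $S(w)=0$, and let $p$ be any two-colored partition with set of points $X$. Then $D_v\xi_p=0$ if and only if $\lambda\sigma(X)=0$ and $D_w\xi_B=0$ for every $B\in p$.
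\end{Lemma}

\begin{proof}
On $V^{\otimes X}$, the operator $D_I$ is multiplication by $\sigma(X)$. Grouping the summands of $D_w$ by blocks thus gives
\[
D_v\xi_p=\lambda\sigma(X)\,\xi_p+\sum_{B\in p}\Bigl(D_w\xi_B\otimes\bigotimes_{B'\in p\setminus\{B\}}\xi_{B'}\Bigr),
\]
so the conditions are sufficient. Conversely, suppose that this tensor is zero. For every block $B$ we have $S(\xi_B)=n$ and $S(D_w\xi_B)=0$. Applying $S$ therefore yields $\lambda\sigma(X)\,n^{|p|}=0$, so the first term vanishes. Now fix a block $B$ and apply $S$ only to the factors outside $B$. That annihilates the summands of all other blocks and leaves $n^{|p|-1}D_w\xi_B=0$.
\end{proof}

\subsection{The equation of a single block}

\begin{Lemma}\label{lem:block}
For any $w\in M_n(\C)$ and any block $B$, the equation $D_w\xi_B=0$ is equivalent to the following.
\begin{itemize}\itemsep=0pt
\item[\upshape(a)] For $|B|=1$: all row sums of $w$ vanish if $\sigma(B)=1$, and all column sums if $\sigma(B)=-1$.
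\item[\upshape(b)] For $|B|=2$: $B$ is neutral or $w$ is skew-symmetric.
\item[\upshape(c)] For $|B|\geq3$: $w$ is diagonal and, in addition, $B$ is neutral or $w$ is skew-symmetric.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Here, $D_w\xi_B=w^{(\sigma(B))}\one$.

(b) If $B=\{x,y\}$, the coordinates of $D_w\xi_B$ form the matrix
\[
w^{(\sigma(x))}+\bigl(w^{(\sigma(y))}\bigr)\tp=\tfrac12\sigma(B)(w+w\tp).
\]

(c) For $t\neq s$, the tensor $e_{x,t,s}$ determines $x$, $t$ and $s$, because $s$ is the label of the majority of the points. It therefore occurs only once in \eqref{eq:block}. The terms with $t=s$ add up to $\sigma(B)\sum_s w_{s,s}\,e_s^{\otimes B}$. Hence, $D_w\xi_B=0$ if and only if $w$ is diagonal and $\sigma(B)w=0$. And a diagonal matrix is zero if and only if it is skew-symmetric.
\end{proof}

\subsection{Synthesis}

All ten rows of the table are instances of one statement.

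\begin{Proposition}\label{prop:four}
Let $W$ be the space of all $w\in M_n(\C)$ with $S(w)=0$ which are
\[
\text{diagonal if $(1)$ fails},\qquad\text{small if $(2)$ fails},\qquad\text{skew-symmetric if $(3)$ fails}.
\]
Then $L=W\oplus\C I$ if $(4)$ holds, and $L=W$ otherwise.
\end{Proposition}

\begin{proof}
As $S(I)=n\neq0$, any matrix is uniquely of the form $v=w+\lambda I$ with $S(w)=0$. Apply Lemma~\ref{lem:separation} to every $p\in\cat$. The conditions on $\lambda$ are void if (4) holds and amount to $\lambda=0$ otherwise. The conditions on $w$ are those of Lemma~\ref{lem:block} for all blocks occurring in $\cat$. If a singleton occurs, then singletons of both signs do, since $\cat$ is closed under adjoints. So these conditions say precisely that $w\in W$.
\end{proof}

\begin{proof}[Proof of the main result]
The table is exhaustive by Lemma~\ref{lem:impossible}. By Lemma~\ref{lem:linear}, it remains to read off $L$ from Proposition~\ref{prop:four}.

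If (2) and (3) hold, then so does (4). Thus, $L=W\oplus\C I$ consists of all matrices if (1) holds and of all diagonal matrices if not. These are the first and eighth rows.

In all other rows, the requirement $S(w)=0$ is redundant, since it follows from smallness and from skew-symmetry. The conditions in the table are then those of Proposition~\ref{prop:four}, where in the last two rows $W=\{0\}$ because its elements are both diagonal and skew-symmetric.

The dimensions follow from Lemma~\ref{lem:dimensions} and the directness of the sum $W\oplus\C I$.
\end{proof}

\begin{Remark}
Section~\ref{sec:main} up to and including Proposition~\ref{prop:four} uses only that $\cat$ contains $\sqcap_{\circ\bullet}$ and is closed under adjoints. Tensor products and compositions enter solely through Lemma~\ref{lem:impossible}\,(b), which excludes one combination of properties from the table.
\end{Remark}

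\end{document}
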